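\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\te}{\theta}
\newcommand{\vp}{\varphi}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cZ}{{\mathcal Z}}
\DeclareMathOperator\Real{Re}
\DeclareMathOperator\sgn{sgn}
\DeclareMathOperator\sech{sech}
\DeclareMathOperator\dist{dist}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[A short proof of the stationary phase splitting formula]
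{A short proof of the stationary phase formula\\
for the splitting of separatrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Taking the derivative of the phase as the variable of integration, we
give a short proof of the formula of Enciso, Luque and Peralta-Salas
for the splitting of a separatrix under a perturbation that oscillates
rapidly in space and time. In this variable one estimate covers all
the critical points, including those that accumulate at the
equilibrium. The argument needs one derivative less than the original
one and gives a smaller error. We also restore a factor $1/\ep$ that
is missing from the phases in the original statement, and show by an
example that it is needed. The quasi-periodic case follows by
rescaling time.
\end{abstract}
\maketitle

\section{Introduction}

The classical way of detecting chaos in a mechanical system, which
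originates with Poincar\'e and Melnikov, is to show that a small
perturbation breaks a separatrix into a stable and an unstable
manifold that cross transversally. The basic model is the scalar
equation
\begin{equation}\label{eqx}
\ddot x=f(x)+\ep^r g(x,\dot x,t;\ep)\,,
\end{equation}
where the unperturbed equation $\ddot x=f(x)$ has a solution $x_0(t)$
homoclinic to a hyperbolic equilibrium. The gap between the perturbed
manifolds at time~$t_0$ is described by the {\em displacement
function}\/ $\cD(t_0)$, defined in Section~\ref{S.proof}, and one
tries to approximate it by the {\em Melnikov
function}\/~\cite[Section~4.5]{GH}
\[
\cM(t_0):=\ep^r\int_{-\infty}^\infty \dot x_0(t)\,
g(x_0(t),\dot x_0(t),t+t_0;\ep)\,dt\,.
\]

For analytic perturbations that oscillate rapidly in time only, the
gap is typically exponentially small and hard to compute; see
\cite{GL,BFGS}, and~\cite{GS} for a meromorphic perturbation where it
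can be much larger. Enciso, Luque and Peralta-Salas~\cite{ELP}
discovered that fast oscillations in space change the picture, because
$\cM$ is then governed by points of stationary phase. Stationary phase
has also been applied to Melnikov integrals in the study of Arnold
diffusion~\cite{GEP}.

The perturbations considered in~\cite{ELP} are
\begin{equation}\label{g}
g(x,\dot x,t;\ep)=q\Big(\frac x\ep,\dot x;\ep\Big)\cos\frac t\ep\,,
\end{equation}
where $q(\xi,v;\ep)$ is real, $2\pi$-periodic in~$\xi$, and~$C^1$ in
its three arguments up to $\ep=0$. Our purpose is to give a simple
proof of the main result of that paper, which involves the Fourier
coefficients
\[
q_k(v):=\frac1{2\pi}\int_0^{2\pi}q(\xi,v;0)\,e^{-ik\xi}\,d\xi\,.
\]

\begin{theorem}\label{T.main}
In the system~\eqref{eqx}--\eqref{g}, let $r>\frac32$ and let $f$ and
$q(\cdot,\cdot;0)$ be of class~$C^2$. Suppose that, for every integer
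$k\neq0$, the function $f\circ x_0$ has no zeros in
\[
\cC_k:=\{t^*\in\RR:\dot x_0(t^*)=1/k\}\,.
\]
Then $\sup_k\#\cC_k<\infty$ and, uniformly in $t_0\in\RR$,
\begin{equation}\label{main}
\cD(t_0)=\ep^{r+\frac12}\Big(\cA_\ep\cos\frac{t_0}\ep
+\cB_\ep\sin\frac{t_0}\ep\Big)+O(\ep^{r+1}+\ep^{2r-1})\,.
\end{equation}
Here the real numbers $\cA_\ep,\cB_\ep$ are given by the absolutely
convergent series
\begin{equation}\label{AB}
\cA_\ep+i\cB_\ep:=\sqrt{2\pi}\,\sum_{k\neq0}\,\sum_{t^*\in\cC_k}
\frac{q_k(k^{-1})\,e^{i(kx_0(t^*)-t^*)/\ep+i\si^*\pi/4}}
{k\,|k|^{1/2}\,|f(x_0(t^*))|^{1/2}}\,,
\end{equation}
and $\si^*$ is the sign of $kf(x_0(t^*))$.
\end{theorem}

This statement differs from \cite[Theorem~1.1]{ELP} in two respects.
Firstly, it is somewhat stronger, since that theorem assumes
$C^3$~regularity and $r>\frac52$, and has $\ep^{2r-2}$ in place
of~$\ep^{2r-1}$. Secondly, in the arXiv text of~\cite{ELP}, which is
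the one we refer to, the phase $kx_0(t^*)-t^*$ is not divided
by~$\ep$, so that the coefficients appear to be constants. This is a
slip: the correct exponential occurs in the proof given there, and is
miscopied when the result is recorded. In Section~\ref{S.ex} we check
that \eqref{main} is in general false with coefficients independent
of~$\ep$. The criterion for chaos in \cite[Corollary~1.2]{ELP} has to
be adjusted accordingly:

\begin{corollary}\label{C.chaos}
Fix $\kappa>0$. Under the hypotheses of Theorem~\ref{T.main}, the
system has transverse homoclinic orbits, and hence positive
topological entropy, for every sufficiently small~$\ep>0$ such that
$\cA_\ep^2+\cB_\ep^2\geq\kappa$.
\end{corollary}

Let us explain where the simplification lies. Following~\cite{ELP},
we expand~$q$ in a Fourier series, which turns~$\cM$ into a sum of
oscillatory integrals with phases $kx_0(t)-t$. The difficulty is to
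obtain errors that can be summed over~$k$. As $|k|\to\infty$, some
critical points approach the turning point of the orbit, and there the
second derivative of the phase is of order~$|k|$. The others escape to
$t=\pm\infty$, and there it is of order~1. The proof in~\cite{ELP},
which is the only one we know of, locates the escaping points by means
of a smooth linearization theorem. It then carries out a separate
analysis of each family, with nested cutoffs at different scales.

We use instead the derivative of the phase, $p=k\dot x_0-1$, as the
variable of integration. Every critical point then gives an integral
over one fixed interval $|p|\leq\de$. The amplitude is an explicit
function of~$p$, and the variational equation controls the Jacobian up
to a constant factor. This factor is all that distinguishes the two
families, and it cancels from the error term. Hence we need not locate
the critical points, linearize the flow, introduce cutoff functions or
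distinguish cases.

The remaining ingredients are classical. The comparison of~$\cD$
with~$\cM$ follows the approach of Chow, Hale and
Mallet-Paret~\cite{CHM} and Palmer~\cite{Palmer}. Splitting an
integral according to the size of the derivative of the phase is the
device behind van der Corput's lemma~\cite[Chapter~VIII]{Stein}.
Lemma~\ref{L.sp} is the usual one-term stationary phase formula;
versions with explicit remainders can be found
in~\cite{Olver,AMD,AS}. We prove all that we need of these results,
and take for granted only the stable manifold theorem, which
underlies the definition of~$\cD$.

\section{Proof of Theorem~\ref{T.main}}\label{S.proof}

Throughout, $C$ denotes positive constants independent of $\ep$, $k$
and~$t_0$. We place the equilibrium at the origin, so that $f(0)=0$
and $f'(0)=\la^2$ with $\la>0$, and write $v(t):=\dot x_0(t)$. Thus
\begin{equation}\label{var}
\dot v=f(x_0)\,,\qquad \ddot v=f'(x_0)\,v\,.
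\end{equation}
Conservation of energy gives $v^2=\la^2x_0^2+O(|x_0|^3)$, so
$\dot x_0/x_0=\mp\la+O(|x_0|)$ as $t\to\pm\infty$. In particular $x_0$
decays exponentially, the term $O(|x_0|)$ is integrable, and therefore
\begin{equation}\label{decay}
|x_0|+|v|+|\dot v|\leq Ce^{-\la|t|}\,,\qquad
\lim_{|t|\to\infty}|\dot v/v|=\la\,.
\end{equation}

\subsubsection*{Step 1: From the displacement function to the Melnikov
function}

The perturbation is $O(\ep^{r-1})$ in~$C^1$ for bounded $(x,\dot x)$.
By the stable manifold theorem, the origin persists as a hyperbolic
periodic orbit, whose stable (respectively, unstable) manifold
consists of the solutions that stay in a small fixed neighborhood of
the origin for all large positive (respectively, negative) times.

Let $\Sigma$ be the line normal to the separatrix at $(x_0(0),v(0))$.
The branches of these manifolds that follow the separatrix
meet~$\Sigma$ at time~$t_0$ along solutions
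\[
x(t+t_0)=x_0(t)+u_\pm(t)\,,\qquad \pm t\geq0\,,
\]
such that $(u_\pm(0),\dot u_\pm(0))$ is parallel to~$\Sigma$ and
$\|u_\pm\|:=\sup_{\pm t\geq0}(|u_\pm|+|\dot u_\pm|)$ is small. The
next proof shows that $u_\pm$ exist and are unique. With the
normalization of~\cite{ELP}, the displacement function is
\[
\cD(t_0):=\big[v\,(\dot u_--\dot u_+)-\dot v\,(u_--u_+)\big]_{t=0}\,.
\]

\begin{proposition}\label{P.DM}
$|\cD(t_0)-\cM(t_0)|\leq C\ep^{2r-1}$ for all small~$\ep$.
\end{proposition}

\begin{proof}
The equation for~$u_\pm$ is $\ddot u-f'(x_0)u=G[u]$, where
\[
G[u]:=f(x_0+u)-f(x_0)-f'(x_0)u+\ep^rg(x_0+u,v+\dot u,t+t_0;\ep)\,.
\]
If $\|u\|,\|\tilde u\|\leq\eta\leq1$, then
\begin{equation}\label{lip}
|G[0]|\leq C\ep^r\,,\qquad
|G[u]-G[\tilde u]|\leq C(\eta+\ep^{r-1})\|u-\tilde u\|\,.
\end{equation}
One solution of the homogeneous equation is~$v$. Let $w$ be the one
with $v\dot w-\dot vw=1$ and $(w(0),\dot w(0))$ parallel to~$\Sigma$.
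Since $f'(x_0)-\la^2$ is integrable, Gronwall's inequality gives
$|w|+|\dot w|\leq Ce^{\la|t|}$. When $\|u\|<\infty$, the Wronskian
$v\dot u-\dot vu$ tends to~0 at infinity. So, by variation of
constants, the equation and the condition at $t=0$ are equivalent to
\begin{equation}\label{fixed}
u(t)=w(t)\int_{\pm\infty}^tv\,G[u]\,ds-v(t)\int_0^tw\,G[u]\,ds\,.
\end{equation}
The right-hand side is linear in~$G[u]$, and its norm is at most
$C\sup|G[u]|$ by the bounds for $v$ and~$w$. By~\eqref{lip}, for
small~$\ep$ it is a contraction of a ball $\|u\|\leq\eta$ of small
fixed radius, and its fixed point satisfies $\|u_\pm\|\leq C\ep^r$.
Evaluating \eqref{fixed} and its derivative at $t=0$, we get
\[
\cD(t_0)=\int_{-\infty}^0v\,G[u_-]\,dt+\int_0^\infty v\,G[u_+]\,dt\,.
\]
Finally, $\cM(t_0)=\int_\RR v\,G[0]\,dt$, and \eqref{lip} with
$\eta=C\ep^r$ gives $|G[u_\pm]-G[0]|\leq C\ep^{2r-1}$.
\end{proof}

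\subsubsection*{Step 2: The resonant intervals}

For $k\neq0$, we introduce the phase and its derivative,
\[
\vp_k(t):=kx_0(t)-t\,,\qquad p_k(t):=\dot\vp_k(t)=kv(t)-1\,.
\]

\begin{lemma}\label{L.res}
There are constants $\de\in(0,\frac12)$ and~$N$, independent of~$k$,
such that $\{t:|p_k(t)|\leq\de\}$ is the union of at most~$N$ disjoint
compact intervals. Each of them is mapped by~$p_k$ onto $[-\de,\de]$,
with $|\dot p_k|\geq1/C$, and so contains exactly one point
of~$\cC_k$.
\end{lemma}

\begin{proof}
Consider the closed set $S:=\{0,\pm1,\pm\frac12,\pm\frac13,\dots\}$.
It contains no critical value of~$v$: for $1/k$ this is our
hypothesis, and $v=\dot v=0$ only happens at an equilibrium. The zeros
of~$\dot v$ form a compact set by~\eqref{decay}, and hence so do the
critical values of~$v$. We can therefore fix $\de\in(0,\frac12)$ so
that all critical values are at distance greater than~$\de$ from~$S$.

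On the closed set $\{t:\dist(v(t),S)\leq\de\}$ the quotient $v/\dot v$
is continuous, and thus bounded by~\eqref{decay}. If
$|p_k(t)|\leq\de$, then $t$ lies in this set and
\[
\tfrac12\leq|kv|\leq C|k\dot v|=C|\dot p_k|\,.
\]
As $p_k\to-1$ at infinity, each component of $\{|p_k|\leq\de\}$ is
then a compact interval on which $p_k$ runs monotonically through all
of $[-\de,\de]$. By Rolle's theorem, between any two points of~$\cC_k$
the function~$v$ goes from~$1/k$ to a critical value and back. Hence
$\#\cC_k\leq1+(2\de)^{-1}\int_\RR|\dot v|\,dt=:N$.
\end{proof}

We will call these intervals {\em resonant}.

\subsubsection*{Step 3: One estimate for all the oscillatory integrals}

If $b$ and~$\psi$ are $C^1$~functions on an interval~$J$, with $\psi$
real, integration by parts gives
\begin{equation}\label{ibp}
\bigg|\int_Jb\,\psi'\,e^{i\mu\psi}\bigg|\leq
\frac1{|\mu|}\bigg(2\sup_J|b|+\int_J|b'|\bigg)
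\end{equation}
for all real $\mu\neq0$. In the next lemma, too, it is important that
$\mu$ need not be large.

\begin{lemma}\label{L.sp}
Let $a,\rho\in C^2([-\de,\de])$, with $\rho>0$, $\rho(0)=1$ and
$\|\log\rho\|_{C^2}\leq L$, and set $\psi(p):=\int_0^ps\rho(s)\,ds$.
Then, for all real $\mu\neq0$,
\[
\int_{-\de}^\de a\,e^{i\mu\psi}\,dp=
a(0)\Big(\frac{2\pi}{|\mu|}\Big)^{\frac12}e^{i\frac\pi4\sgn\mu}
+O\bigg(\frac{\|a\|_{C^2}}{|\mu|}\bigg)\,,
\]
where the implied constant depends only on $\de$ and~$L$.
\end{lemma}

\begin{proof}
The function $h(p):=2\int_0^1s\rho(sp)\,ds$ is bounded in~$C^2$ and
bounded away from zero, and $h(0)=1$. With $y:=p\sqrt h$ we have
$\psi=y^2/2$, so $yy'=p\rho$. Thus $y'=\rho/\sqrt h$ is bounded
in~$C^2$ and $y'(0)=1$. Since $R:=a-a(0)y'$ vanishes at~0, we can
write $R=b\psi'$, where
\[
b(p):=\frac1{\rho(p)}\int_0^1R'(sp)\,ds\,,\qquad
\|b\|_{C^1}\leq C\|a\|_{C^2}\,.
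\]
Therefore
\[
\int_{-\de}^\de a\,e^{i\mu\psi}\,dp=
a(0)\int_{y(-\de)}^{y(\de)}e^{i\mu y^2/2}\,dy
+\int_{-\de}^\de b\,\psi'\,e^{i\mu\psi}\,dp\,.
\]
The last term is $O(\|a\|_{C^2}/|\mu|)$ by~\eqref{ibp}. As
$\pm y(\pm\de)\geq1/C$, the same inequality with $1/y$ in place of~$b$
shows that extending the integral in~$y$ to~$\RR$ changes it by
$O(1/|\mu|)$. This leaves the Fresnel integral, whose value is
$(2\pi/|\mu|)^{1/2}e^{i\frac\pi4\sgn\mu}$.
\end{proof}

We can now evaluate the integrals
\[
m_k:=\int_{-\infty}^\infty v\,q_k(v)\,e^{i(kx_0-t)/\ep}\,dt\,.
\]

\begin{lemma}\label{L.mk}
Uniformly in $k\neq0$ and $\ep>0$,
\[
m_k=\sqrt{2\pi\ep}\sum_{t^*\in\cC_k}
\frac{q_k(k^{-1})\,e^{i\vp_k(t^*)/\ep+i\si^*\pi/4}}
{k\,|kf(x_0(t^*))|^{1/2}}+O(\ep k^{-2})\,.
\]
\end{lemma}

\begin{proof}
Write $p:=p_k$ and $Q(p):=q_k\big(\frac{1+p}k\big)$, so that
\[
m_k=\frac1k\int_{-\infty}^\infty(1+p)\,Q(p)\,e^{i\vp_k/\ep}\,dt\,.
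\]
For $l=0,1,2$, integrating by parts $2-l$ times in~$\xi$ gives
$|q_k^{(l)}|\leq C|k|^{l-2}$ on the range of~$v$. Hence, on the range
of~$p$,
\begin{equation}\label{Q}
|Q|+|Q'|+|Q''|\leq Ck^{-2}\,.
\end{equation}

The set where $|p|>\de$ consists of at most $N+1$ intervals. There the
integrand equals $B(p)\,\dot\vp_k\,e^{i\vp_k/\ep}$, where
$B(p):=(1+p^{-1})Q(p)$ satisfies $|B|+|B'|\leq Ck^{-2}$. Since
$\int_\RR|\dot p|\,dt\leq C|k|$, it follows from~\eqref{ibp} that this
set contributes $O(\ep k^{-2})$ to~$m_k$.

On the resonant interval containing $t^*\in\cC_k$ we take
$p\in[-\de,\de]$ as the variable. The Jacobian $\tau:=dt/dp=1/\dot p$
satisfies $|\tau|\leq C$ by Lemma~\ref{L.res}. By~\eqref{var} we have
$\ddot p=f'(x_0)(1+p)$, that is,
\[
\frac d{dp}\log|\tau|=-f'(x_0)\,(1+p)\,\tau^2\,.
\]
The right-hand side is uniformly bounded, and hence so is $d\tau/dp$.
As $dx_0/dp=v\tau$, the derivative of the right-hand side is then
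uniformly bounded too. Thus $\rho:=\tau/\tau(0)$ satisfies
$\|\log\rho\|_{C^2}\leq C$. Moreover $d\vp_k/dp=p\tau$, so
$\vp_k=\vp_k(t^*)+\tau(0)\psi(p)$ with $\psi$ as in Lemma~\ref{L.sp}.
The contribution of this interval to~$m_k$ is therefore
\[
\frac{|\tau(0)|}k\,e^{i\vp_k(t^*)/\ep}
\int_{-\de}^\de a\,e^{i\mu\psi}\,dp\,,\qquad
a:=(1+p)\,Q\,\rho\,,\quad \mu:=\frac{\tau(0)}\ep\,.
\]
We apply Lemma~\ref{L.sp}. Since $a(0)=q_k(k^{-1})$ and
$1/\tau(0)=kf(x_0(t^*))$, the main term is the one in the statement.
By~\eqref{Q}, the error is at most
\[
C\,\frac{|\tau(0)|}{|k|}\cdot\frac{\ep\,k^{-2}}{|\tau(0)|}
=C\ep|k|^{-3}\,,
\]
whatever the size of~$\tau(0)$. There are at most~$N$ such intervals,
so we are done.
\end{proof}

\subsubsection*{Step 4: Summing over the harmonics}

Replacing $q(\cdot,\cdot;\ep)$ by $q(\cdot,\cdot;0)$ changes~$\cM$ by
$O(\ep^{r+1})$, because $q$ is~$C^1$ and $v$ is integrable.
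By~\eqref{Q}, the Fourier series of $q(\cdot,v;0)$ can be integrated
term by term. Since $q$ is real, we obtain
\[
\cM(t_0)=\ep^r\Real\bigg[e^{-it_0/\ep}
\sum_{k=-\infty}^\infty m_k\bigg]+O(\ep^{r+1})\,.
\]
We have $m_0=O(\ep)$, by~\eqref{ibp} with $b=v\,q_0(v)$ and $\psi=t$.
The $k$th term of~\eqref{AB} is $O(|k|^{-3})$ by Lemma~\ref{L.res}
and~\eqref{Q}, so that series converges absolutely, and
Lemma~\ref{L.mk} yields
\[
\sum_{k=-\infty}^\infty m_k=\ep^{\frac12}(\cA_\ep+i\cB_\ep)+O(\ep)\,.
\]
Together with Proposition~\ref{P.DM}, this proves
Theorem~\ref{T.main}.\qed

\begin{proof}[Proof of Corollary~\ref{C.chaos}]
Put $\te:=t_0/\ep$. The map~$G$ is~$C^1$ in $(u,\te)$ and depends
on~$\te$ only through the factor $\cos(\frac t\ep+\te)$, so
$\partial_\te G$ also satisfies~\eqref{lip}. By the implicit function
theorem, the solutions of~\eqref{fixed} are~$C^1$ in~$\te$ with
$\|\partial_\te u_\pm\|\leq C\ep^r$. Hence the $\te$-derivative of
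$G[u_\pm]-G[0]$, and so that of $\cD-\cM$, is $O(\ep^{2r-1})$. The
difference between $\cM$ and the main term of~\eqref{main} is a linear
combination of $\cos\te$ and $\sin\te$ of size $O(\ep^{r+1})$, so its
derivative has the same size. Thus
$\ep^{-r-1/2}\cD-\cA_\ep\cos\te-\cB_\ep\sin\te$ tends to~0 in~$C^1$,
and $\cD$ has simple zeros when $\ep$ is small and
$\cA_\ep^2+\cB_\ep^2\geq\kappa$. These zeros are transverse homoclinic
intersections, which give a horseshoe by the Smale--Birkhoff
theorem~\cite[Section~5.3]{GH}.
\end{proof}

\section{An example: The coefficients depend on $\ep$}\label{S.ex}

Consider the Duffing oscillator and the perturbation given by
\[
f(x):=x-\frac{2x^3}{c^2}\,,\qquad c:=\frac{25}{12}\,,\qquad
q(\xi,v;\ep):=(1+v)\cos\xi\,,
\]
with the homoclinic solution $x_0(t)=c\sech t$. The critical values of
$\dot x_0=-c\sech t\tanh t$ are $\pm\frac{25}{24}$, so
Theorem~\ref{T.main} applies. Here $q_1(1)=1$, and $q_k(k^{-1})=0$ for
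all other~$k$. The set~$\cC_1$ consists of the points $-\log3$ and
$-\log2$, at which $x_0$ takes the values $\frac54$ and~$\frac53$,
and $f(x_0)$ the values $\frac7{20}$ and~$-\frac7{15}$. Setting
$\alpha:=\frac54+\log3$ and $\beta:=\frac53+\log2$, we find
\[
\cA_\ep+i\cB_\ep=\Big(\frac{10\pi}7\Big)^{\frac12}
\Big(2\,e^{i(\alpha/\ep+\pi/4)}+\sqrt3\,e^{i(\beta/\ep-\pi/4)}\Big)\,.
\]
The modulus of this number is at least
$\gamma:=(2-\sqrt3)(10\pi/7)^{1/2}>0$, so Corollary~\ref{C.chaos}
applies for all small~$\ep$. On the other hand, if $\ep_n$ is defined
by $\alpha/\ep_n+\pi/4=n\pi$, then $(-1)^n\cA_{\ep_n}\geq\gamma$.
Hence $\ep^{-r-1/2}\cD(0)$ has no limit as $\ep\to0$, and
\eqref{main} cannot hold with constant coefficients.

\section{Quasi-periodic perturbations}\label{S.qp}

Finally, as in \cite[Section~4]{ELP}, let us replace $\cos(t/\ep)$
in~\eqref{g} by $F(\om t/\ep)$. Here $\om\in\RR^n$, and
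$F(\te)=\sum_{j\in\cZ}F_j\,e^{ij\cdot\te}$ is a real trigonometric
polynomial such that $\nu_j:=j\cdot\om\neq0$ for all $j\in\cZ$.

\begin{theorem}\label{T.qp}
Let $r$, $f$ and~$q$ be as in the first sentence of
Theorem~\ref{T.main}, and suppose that $f\circ x_0$ has no zeros in
$\cC_{k,j}:=\{t^*:\dot x_0(t^*)=-\nu_j/k\}$ for any $k\neq0$ and
$j\in\cZ$. Then $\sup_{k,j}\#\cC_{k,j}<\infty$ and
\[
\cD(t_0)=\ep^{r+\frac12}\sum_{j\in\cZ}F_j\,\Gamma_{j,\ep}\,
e^{i\nu_jt_0/\ep}+O(\ep^{r+1}+\ep^{2r-1})\,,
\]
where
\[
\Gamma_{j,\ep}:=-\sqrt{2\pi}\,\nu_j\sum_{k\neq0}\,
\sum_{t^*\in\cC_{k,j}}
\frac{q_k(-\nu_j/k)\,e^{i(kx_0(t^*)+\nu_jt^*)/\ep+i\si^*\pi/4}}
{k\,|k|^{1/2}\,|f(x_0(t^*))|^{1/2}}\,.
\]
\end{theorem}

This is \cite[Theorem~4.1]{ELP}, with the dependence of the
coefficients on $\ep$ and~$\nu_j$ restored.

\begin{proof}
Step~1 is unchanged, except that the equilibrium now persists as a
quasi-periodic solution. Expanding as in Step~4, we obtain
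\[
\cM(t_0)=\ep^r\sum_{j\in\cZ}F_j\,e^{i\nu_jt_0/\ep}
\sum_{k=-\infty}^\infty\int_{-\infty}^\infty
v\,q_k(v)\,e^{i(kx_0+\nu_jt)/\ep}\,dt+O(\ep^{r+1})\,.
\]
After the substitution $s=-\nu_jt$, the last integral is $-\sgn\nu_j$
times the integral~$m_k$ associated with the force~$f/\nu_j^2$, its
homoclinic solution $x_0(-s/\nu_j)$ and the function
$q(\xi,-\nu_jv;0)$. The result follows by applying
Lemmas~\ref{L.res} and~\ref{L.mk} and the bound $m_0=O(\ep)$ to these
data.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AMD}
F. Ali Mehmeti and F. Dewez, Lossless error estimates for the
stationary phase method with applications to propagation features for
the Schr\"odinger equation, arXiv:1512.05940.

\bibitem{AS}
K. Ammari and M. Sabri, Dispersion for Schr\"odinger operators on
regular trees, arXiv:2009.03153, Appendix~A.

\bibitem{BFGS}
I. Baldom\'a, E. Fontich, M. Guardia and T.M. Seara, Exponentially
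small splitting of separatrices beyond Melnikov analysis: rigorous
results, J. Differential Equations 253 (2012); arXiv:1201.5152.

\bibitem{CHM}
S.N. Chow, J.K. Hale and J. Mallet-Paret, An example of bifurcation to
homoclinic orbits, J. Differential Equations 37 (1980) 351--373.

\bibitem{ELP}
A. Enciso, A. Luque and D. Peralta-Salas, Stationary phase methods and
the splitting of separatrices, arXiv:1803.07845 (2018).

\bibitem{GL}
V.G. Gelfreich and V.F. Lazutkin, Splitting of separatrices:
perturbation theory and exponential smallness, Russian Math. Surveys
56 (2001) 499--558.

\bibitem{GS}
M. Guardia and T.M. Seara, Exponentially and non-exponentially small
splitting of separatrices for the pendulum with a fast meromorphic
perturbation, arXiv:1107.6042.

\bibitem{GH}
J. Guckenheimer and P. Holmes, {\em Nonlinear oscillations, dynamical
systems, and bifurcations of vector fields}, Springer, New York, 1983.

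\bibitem{GEP}
M. Guzzo, C. Efthymiopoulos and R.I. Paez, Semi-analytic computations
of the speed of Arnold diffusion along single resonances in a priori
stable Hamiltonian systems, arXiv:1812.05430.

\bibitem{Olver}
F.W.J. Olver, Error bounds for stationary phase approximations, SIAM
J. Math. Anal. 5 (1974) 19--29.

\bibitem{Palmer}
K.J. Palmer, Exponential dichotomies and transversal homoclinic
points, J. Differential Equations 55 (1984) 225--256.

\bibitem{Stein}
E.M. Stein, {\em Harmonic analysis: real-variable methods,
orthogonality, and oscillatory integrals}, Princeton University Press,
Princeton, 1993.

\end{thebibliography}

\end{document}
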